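\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\EXP}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bn}{\mathbf{n}}
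\newcommand{\bV}{\mathbf{V}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}

\title[Two translations suffice]{Two translations suffice for rapid mixing on nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that on every nilmanifold, and for every $m\geq2$, almost every $m$-tuple of translations generates a rapid mixing random walk for all choices of probabilities. This is the optimal result expected by Dolgopyat, Durham and Kim, who proved it when $m$ is at least the step. For almost every walk with two generators we find the exact mixing exponent. We also characterize the tuples that are rapid mixing for some choice of probabilities, and we prove a Central Limit Theorem. In contrast, we give a step-$4$ nilmanifold on which almost no pair generates a rapid mixing symmetric walk.
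\end{abstract}

\maketitle

\section{Introduction}

Let $M=G/\Gamma$ be a compact nilmanifold, where $G$ is a connected, simply connected nilpotent Lie group of step $s\geq1$, and let $\mu$ be the invariant probability measure on $M$. Fix a tuple $F=(g_1,\dots,g_m)\in G^m$ and a probability vector $\vec p=(p_1,\dots,p_m)$. Probability vectors always have positive entries. The associated random walk is $x_N=W_Nx_0$, where $W_N=g_{i_N}\cdots g_{i_1}$ and the indices are independent with law $\vec p$. Its transition operator satisfies
\[
\cL A(x)=\sum_{i=1}^mp_iA(g_ix),\qquad \cL^NA(x)=\EXP A(W_Nx).
\]
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$, and $\|\cdot\|_r$ for the $L^2$ Sobolev norm of order $r$. The speed of mixing is measured by
\[
\rho_r(N)=\sup\Big\{|\langle\cL^NA,B\rangle|:\ \int A\,d\mu=0,\ \|A\|_r\leq1,\ \|B\|_r\leq1\Big\}.
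\]

\begin{definition}
The walk is \emph{rapid mixing} if for each $q\in\N$ there is $r$ with $\rho_r(N)=O(N^{-q})$.
\end{definition}

By the Sobolev embedding theorem one gets the same notion from $C^r$ norms, which are the norms used in \cite{DDK}.

Dolgopyat \cite{D02} asked how prevalent rapid mixing is among random walks on homogeneous spaces. For nilmanifolds, Dolgopyat, Durham and Kim \cite{DDK} proved that there is a threshold $N_G\leq\max(s,2)$ such that almost every $m$-tuple with $m\geq N_G$ is rapid mixing. They obtained $N_G=2$ for quasi-abelian groups, triangular groups and groups of step at most $3$. They expected $N_G=2$ in general, and they gave a step-$4$ group for which their method cannot prove it. We know of no later improvement. Our main result confirms their expectation.

\begin{lettertheorem}\label{ThMain}
For every nilmanifold $M=G/\Gamma$ and every $m\geq2$ there is a set $E_m\subset G^m$ of full Haar measure such that the walk is rapid mixing for every $F\in E_m$ and every $\vec p$. In other words, $N_G=2$ for all $G$.
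\end{lettertheorem}

A single translation is never mixing, so the range of $m$ is optimal. The set $E_m$ is given by an explicit arithmetic condition (Definition \ref{DefDio}).

Next we consider the rate. Let $d=\dim G/[G,G]$, and let $v:G\to\R^d$ be the abelianization map, normalized by $v(\Gamma)=\Z^d$. Put $v_i=v(g_i)$.

\begin{lettertheorem}\label{ThRate}
Fix $m\geq2$ and $\vec p$. For almost every $F\in G^m$ and all $r,\varepsilon>0$ there is $C$ such that
\begin{equation}\label{Rate}
\rho_r(N)\leq C\left(\frac{(\log N)^{2+\varepsilon}}{N}\right)^{r/d},\qquad N\geq2.
\end{equation}
For $m=2$ this is sharp on every nilmanifold: every pair satisfies $\rho_r(N)\geq cN^{-r/d}$ for some $c>0$, and for almost every pair \eqref{Rate} fails when $\varepsilon=0$.
\end{lettertheorem}

Thus a typical walk with two generators has the same mixing exponent as its projection to $\Tor^d$, whatever the step. For $m\geq3$ we do not claim that \eqref{Rate} is optimal.

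If the probabilities are allowed to vary, there is a criterion which applies to all tuples. Let $\|\cdot\|_\Tor$ denote the distance to $\Z$, and put
\[
\delta(k)=\max_i\|k\cdot(v_i-v_1)\|_\Tor,\qquad k\in\Z^d.
\]

\begin{lettertheorem}\label{ThIff}
For any $F\in G^m$, $m\geq2$, the following are equivalent.
\begin{itemize}
\item[(a)] The walk is rapid mixing for some $\vec p$.
\item[(b)] The walk is rapid mixing for all $\vec p$ outside a set of Hausdorff dimension at most $m-2$.
\item[(c)] There are $\gamma,\tau>0$ such that $\delta(k)\geq\gamma|k|^{-\tau}$ for all $k\in\Z^d\setminus\{0\}$.
\end{itemize}
If $G$ is not abelian, the dimension $m-2$ in (b) is attained for some $F$.
\end{lettertheorem}

Condition (c) is the criterion of \cite{D02} for the projected walk on $\Tor^d$.

In the cases that it covers, the argument of \cite{DDK} gives more than decay of correlations: it shows that $\|\cL^NA\|_{C^0}$ decays faster than any power of $N$ for smooth $A$ of zero mean. For two generators this stronger statement is false from step $4$ on, so no refinement of such norm estimates could prove Theorem \ref{ThMain}.

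\begin{lettertheorem}\label{ThCounter}
Let $G$ be the free nilpotent Lie group of step $4$ and rank $4$, and let $\Gamma$ be any lattice. Suppose that $v(g_1)$ and $v(g_2)$ are linearly independent over $\R$. Then there is $A\in C^\infty(M)$ of zero mean such that every walk whose generators lie in the group generated by $g_1,g_2$ satisfies
\[
\|\cL^NA\|_{C^0}\geq cN^{-4}\qquad(N\geq1)
\]
for some $c>0$. Moreover, no symmetric walk on $g_1^{\pm1},g_2^{\pm1}$ is rapid mixing.
\end{lettertheorem}

We do not know whether some number of generators independent of $s$ suffices for the $C^0$ estimate. The Central Limit Theorem in \cite{DDK} is derived from that estimate. A different argument recovers it for almost every starting point.

\begin{lettertheorem}\label{ThCLT}
Let $F\in E_m$ and let $\vec p$ be arbitrary. There is $r$ such that for every real nonzero $A\in C^r(M)$ of zero mean there is $\sigma>0$ with the following property. For $\mu$-almost every $x_0$, the sums $N^{-1/2}\sum_{n<N}A(x_n)$ converge in law to $\mathcal N(0,\sigma^2)$.
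\end{lettertheorem}

The proof of Theorem \ref{ThMain} rests on an alternative. In an irreducible subspace of $L^2(M)$, consider a longest bracket of the generators that acts nontrivially. If it acts as a scalar, two words of equal length partly cancel and $\cL$ has a spectral gap. This is the mechanism of \cite{DDK}. If it does not, we differentiate it with respect to the generators. This yields a vector field whose spectrum is translated by the same amount at each step of the walk, and correlations then decay along every trajectory.

Translating the spectrum of a vector field is the classical way to obtain Lebesgue spectrum for nilsystems \cite{AGH,Pa70}. Richard and Tiedra de Aldecoa \cite{RT} derive polynomial decay from commutation relations in a general setting, and related shearing arguments are used for time changes of nilflows in \cite{AFRU}. Laws of $\g$ in few variables play a central role in the study of generic subgroups in \cite{ABRS}. The new point here is that the failure of the first mechanism produces the second.

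The paper is organized as follows. Section \ref{SecPrelim} collects background and defines $E_m$. In Section \ref{SecMixing} we state the alternative (Proposition \ref{PrAlt}) and deduce Theorem \ref{ThMain}. The alternative is proved in Section \ref{SecAlt}. Section \ref{SecDrift} contains the proofs of Theorems \ref{ThRate} and \ref{ThIff}, and Section \ref{SecCounter} that of Theorem \ref{ThCounter}. Theorem \ref{ThCLT} is proved in Appendix \ref{AppCLT}, and Appendix \ref{AppLie} contains a short computation.

\section{Preliminaries}\label{SecPrelim}

Our reference for nilpotent groups is \cite{CG90}. We write $e(t)=e^{2\pi it}$. The positive constants $c,C$ may change from line to line. They may depend on $M$, $F$, $\vec p$ and the exponents involved, but never on $N$ or on the irreducible subspace under consideration.

\subsection{Lie algebras and words}
Let $\g^{(0)}=\g$ be the Lie algebra of $G$ and $\g^{(j+1)}=[\g,\g^{(j)}]$, so that $\g^{(s)}=0$. We fix a basis $\cX$ of $\g$ which contains a basis of every $\g^{(j)}$ and whose integer span $\g_\Z$ satisfies
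\[
[\g_\Z,\g_\Z]\subset\g_\Z,\qquad\exp\g_\Z\subset\Gamma.
\]
A suitable integer multiple of a Malcev basis for $\Gamma$ through the lower central series has these properties \cite[\S\S5.1, 5.4]{CG90}. We declare $\cX$ orthonormal and use it to define coordinates. In exponential coordinates Haar measure is Lebesgue measure. We put $V_i=\log g_i$ and $\bV=(V_1,\dots,V_m)$.

A \emph{word} is a formal product of the letters $g_i^{\pm1}$, and it is \emph{positive} if it contains no inverses. We use the same symbol for its value in $G$. The vector $\bn(W)\in\Z^m$ records the total exponent of each letter in $W$.

\subsection{Harmonic analysis}
Let $U_gA(x)=A(gx)$. These operators are unitary, $U_gU_h=U_{hg}$, and $\cL^N=\EXP U_{W_N}$. For $Y\in\g$ define the self-adjoint operator $D_Y$ by $U_{\exp tY}=e(tD_Y)$. The operator $\Delta=\sum_{X\in\cX}D_X^2$ is elliptic, and we take $\|A\|_r=\|(1+\Delta)^{r/2}A\|$. For $r\geq0$ and $Y$ in a bounded set,
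\begin{equation}\label{SobY}
\|(1+D_Y^2)^{r/2}A\|\leq C\|A\|_r.
\end{equation}
This is elliptic regularity when $r$ is an even integer, and it follows for other $r$ by interpolation.

Since $M$ is compact, the space of zero mean functions is an orthogonal sum of irreducible invariant subspaces $H$. The projections onto them commute with all $U_g$, hence with $\cL$ and $\Delta$. The sum is therefore orthogonal in every Sobolev norm. By the Cauchy--Schwarz inequality, to bound $\rho_r(N)$ it is enough to bound $|\langle\cL^NA,B\rangle|/(\|A\|_r\|B\|_r)$ for smooth $A,B\in H$, uniformly in $H$.

Fix such an $H$. Let $\fa$ be the space of those $X\in\g$ for which $D_X$ acts on $H$ as a scalar, and call this scalar $\lambda(X)$. Then $\lambda$ is a real linear functional on $\fa$, and $\fk=\ker\lambda$ is the ideal of elements acting trivially on $H$. By Schur's lemma,
\begin{equation}\label{Schur}
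X\in\fa\iff[\g,X]\subset\fk.
\end{equation}
If $\fa=\g$, then $H$ is spanned by a character $e_k(g\Gamma)=e(k\cdot v(g))$ with $k\in\Z^d\setminus\{0\}$, and we call $H$ \emph{toral}. Otherwise $[\g,\g]\not\subset\fk$.

\begin{lemma}\label{LmLambda}
We have $\lambda(\fa\cap\g_\Z)\subset\Z$ and $|\lambda|\geq c$. For $A\in H$ and $r,t\geq0$,
\begin{equation}\label{SobLambda}
|\lambda|^t\|A\|_r\leq\|A\|_{r+t}.
\end{equation}
\end{lemma}

\begin{proof}
Translating a nonzero smooth vector, we find a smooth $A\in H$ that does not vanish at the base point $\Gamma\in M$. If $X\in\fa\cap\g_\Z$, then $A(\Gamma)=A(\exp(X)\Gamma)=e(\lambda(X))A(\Gamma)$, so $\lambda(X)\in\Z$. By \eqref{Schur}, the last $\g^{(j)}$ not contained in $\fk$ lies in $\fa$. Thus $\lambda$ is a nonzero integer on some element of $\cX$, which bounds $|\lambda|$ from below. Finally, take a unit vector $X\in\fa$ with $\lambda(X)=|\lambda|$. For smooth $A\in H$ we have $\langle\Delta A,A\rangle\geq\|D_XA\|^2=|\lambda|^2\|A\|^2$, and \eqref{SobLambda} follows.
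\end{proof}

\subsection{The Diophantine condition}

\begin{definition}\label{DefDio}
The set $E_m$ consists of the tuples $F$ for which there are $\gamma,\tau>0$ such that
\[
|Q(\bV)|\geq\gamma|Q|^{-\tau}
\]
for every nonzero polynomial $Q$ on $\g^m$ of degree at most $s$ with integer coefficients. Here $|Q|$ is the largest absolute value of a coefficient of $Q$.
\end{definition}

\begin{theorem}[\cite{KM98}]
Let $f=(f_1,\dots,f_n)$ be a real analytic map on a Euclidean space such that $1,f_1,\dots,f_n$ are linearly independent. For almost every $x$ there are $\gamma,\tau>0$ such that $\|k\cdot f(x)\|_\Tor\geq\gamma|k|^{-\tau}$ for all $k\in\Z^n\setminus\{0\}$.
\end{theorem}

Taking for $f$ the list of nonconstant monomials of degree at most $s$, we see that $E_m$ has full measure.

\section{Gaps, shifts and mixing}\label{SecMixing}

\subsection{Shifts}
We continue to work in a fixed irreducible subspace $H$.

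\begin{definition}
An element $g\in G$ \emph{shifts} $Y\in\g$ by $\omega\in\R$ if, on $H$,
\begin{equation}\label{Shift}
U_{\exp tY}U_g=e(t\omega)U_gU_{\exp tY}\qquad\text{for all }t\in\R.
\end{equation}
\end{definition}

For fixed $Y$, shifts add when group elements are multiplied and change sign under inversion.

\begin{lemma}\label{LmShift}
(a) If $[V,Y]\in\fa$, then $\exp V$ shifts $Y$ by $\lambda([V,Y])$.

(b) If $g$ shifts $Y$ by $\omega$, then for $r>0$ and smooth $A,B\in H$,
\[
|\langle U_gA,B\rangle|\leq C(1+|\omega|)^{-r}\big(\|A\|_r\|B\|+\|A\|\|B\|_r\big).
\]
The constant is independent of $g$ and uniform for $Y$ in a bounded set.
\end{lemma}

\begin{proof}
(a) Let $g=\exp V$. Then $U_{\exp tY}U_g=U_gU_{\exp(t\Ad_gY)}$. By \eqref{Schur} we have $\Ad_gY=Y+[V,Y]$ modulo $\fk$, so $D_{\Ad_gY}=D_Y+\lambda([V,Y])$ on $H$.

(b) Let $\Pi$ be the spectral projection of $D_Y$ for the interval $I=(-|\omega|/2,|\omega|/2)$. By \eqref{Shift}, $U_g$ maps the spectral subspace for $I$ in $H$ to the one for $I+\omega$. These intervals are disjoint, so $\langle U_g\Pi A,\Pi B\rangle=0$. Hence
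\[
|\langle U_gA,B\rangle|\leq\|(1-\Pi)A\|\|B\|+\|A\|\|(1-\Pi)B\|.
\]
By \eqref{SobY}, $\|(1-\Pi)A\|\leq C(1+\omega^2/4)^{-r/2}\|A\|_r$, and the same holds for $B$.
\end{proof}

\subsection{The alternative}
The next statement is the heart of the paper. It does not involve $\vec p$.

\begin{proposition}\label{PrAlt}
Let $m\geq2$, and let $F\in E_m$ with exponent $\tau$. There are $\ell\in\N$ and $c,C>0$ with the following property. For every $H$ there is $\theta\in\R$ with $\|\theta\|_\Tor\geq c|\lambda|^{-\tau}$ such that at least one of the following holds.
\begin{itemize}
\item[(G)] There are positive words $W,W'$ of length $\ell$ with $U_{W'}=e(\theta)U_W$ on $H$.
\item[(S)] There are $Y_1,\dots,Y_m\in\g$ of norm at most $C$ such that $g_i$ shifts $Y_l$ by $\theta$ if $i=l$, and by $0$ if $i\neq l$.
\end{itemize}
\end{proposition}

The proof is given in Section \ref{SecAlt}. We first record what each case yields.

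\begin{lemma}\label{LmCases}
In case (G), for $A\in H$,
\begin{equation}\label{EstG}
\|\cL^NA\|\leq C\exp(-cN|\lambda|^{-2\tau})\|A\|.
\end{equation}
In case (S), for every word $W$, every $r>0$ and all smooth $A,B\in H$,
\begin{equation}\label{EstS}
|\langle U_WA,B\rangle|\leq C|\lambda|^{\tau r}(1+|\bn(W)|)^{-r}\|A\|_r\|B\|_r,
\end{equation}
with $C$ independent of $W$.
\end{lemma}

\begin{proof}
In case (G) we argue as in \cite[\S3]{DDK}. The words $W$ and $W'$ are distinct, and each has probability at least $p_*=(\min_ip_i)^\ell$. The norm of $\cL^\ell$ on $H$ is therefore at most
\[
1-2p_*+p_*|1+e(\theta)|\leq1-c\|\theta\|_\Tor^2.
\]
Iterating $\lfloor N/\ell\rfloor$ times gives \eqref{EstG}.

In case (S), the word $W$ shifts $Y_l$ by $\bn_l(W)\theta$. Choose $l$ with $|\bn_l(W)|$ maximal. Since $|\lambda|\geq c$, we have $1+|\bn_l(W)\theta|\geq c|\lambda|^{-\tau}(1+|\bn(W)|)$. Now apply Lemma \ref{LmShift}(b).
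\end{proof}

\begin{proof}[Proof of Theorem \ref{ThMain}]
Let $q\in\N$. A positive word $W$ of length $N$ has $|\bn(W)|\geq N/m$. So in both cases Lemma \ref{LmCases} gives, for smooth $A,B\in H$,
\[
|\langle\cL^NA,B\rangle|\leq CN^{-q}|\lambda|^{2\tau q}\|A\|_q\|B\|_q.
\]
By \eqref{SobLambda} this is at most $CN^{-q}\|A\|_r\|B\|_r$ with $r=(1+\tau)q$. The constant does not depend on $H$, so $\rho_r(N)\leq CN^{-q}$.
\end{proof}

\section{Commuting maps}\label{SecAlt}

Here we prove Proposition \ref{PrAlt}. It is important to treat the generators as variables. We write $\bT=(T_1,\dots,T_m)$ for a variable point of $\g^m$ and keep $\bV$ for the point given by $F$. The objects $\fa,\fk,\lambda$ depend on $H$ only.

Call $w(\bT)=[\dots[T_{i_1},T_{i_2}],\dots,T_{i_n}]$, with $2\leq n\leq s$, a \emph{bracket of length $n$}. Let $\cP$ be the set of maps $\g^m\to\g$ of the form
\[
\Psi(\bT)=\ad X_1\cdots\ad X_j\,w(\bT),\qquad j\geq0,\quad X_1,\dots,X_j\in\cX,
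\]
where $w$ is a bracket. By nilpotency $\cP$ is finite, and it does not depend on $H$. Its nonzero elements are homogeneous polynomials of degree between $2$ and $s$ with coefficients in $\g_\Z$.

\begin{definition}
A map $\Psi\in\cP$ is \emph{commuting} if it is not $\fk$-valued and
\begin{equation}\label{Commuting}
[T_i,\Psi(\bT)]\in\fk\qquad\text{for all }\bT\in\g^m\text{ and }1\leq i\leq m.
\end{equation}
\end{definition}

\begin{lemma}\label{LmDescent}
If $\Psi$ is commuting and not $\fa$-valued, then $[X,\Psi]$ is commuting for some $X\in\cX$.
\end{lemma}

\begin{proof}
By \eqref{Schur}, $[\g,\Psi(\bT)]\not\subset\fk$ for some $\bT$. Let $j$ be the largest index such that $[\g^{(j)},\Psi(\bT)]\not\subset\fk$ for some $\bT$. Choose $X\in\cX\cap\g^{(j)}$ such that $[X,\Psi]$ is not $\fk$-valued. The Jacobi identity gives
\[
[T_i,[X,\Psi(\bT)]]=[[T_i,X],\Psi(\bT)]+[X,[T_i,\Psi(\bT)]].
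\]
The first term on the right lies in $\fk$ because $[T_i,X]\in\g^{(j+1)}$. The second lies in $\fk$ by \eqref{Commuting}, because $\fk$ is an ideal.
\end{proof}

\begin{lemma}\label{LmTheta}
Let $\Psi$ be an element of $\cP$ or the map $T_2-T_1$. If $\Psi$ is $\fa$-valued but not $\fk$-valued, then $\|\lambda(\Psi(\bV))\|_\Tor\geq c|\lambda|^{-\tau}$.
\end{lemma}

\begin{proof}
The coefficients of $\Psi$ lie in $\fa\cap\g_\Z$ and belong to a fixed finite set. By Lemma \ref{LmLambda}, $Q=\lambda\circ\Psi$ has integer coefficients, and $|Q|\leq C|\lambda|$. It is nonzero and homogeneous of positive degree, so it is not constant. The integer $n$ nearest to $Q(\bV)$ satisfies $|n|\leq C|\lambda|$. Apply Definition \ref{DefDio} to $Q-n$.
\end{proof}

The next lemma is a form of the classical Ore property of nilpotent groups.

\begin{lemma}\label{LmOre}
If $h$ is a word with $\bn(h)=0$, then $h=W'W^{-1}$ in $G$ for some positive words $W,W'$ of equal length.
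\end{lemma}

\begin{proof}
Let $S$ be the monoid generated by the elements $(g_i,1)$ of the nilpotent group $G\times\Z$. For $a,b\in S$ we have $aS\cap bS\neq\emptyset$. Indeed, otherwise the $2^n$ products of $n$ factors equal to $a$ or $b$ would be distinct, contradicting polynomial growth. Thus $S^{-1}S\subset SS^{-1}$, and $SS^{-1}$ is the group generated by $S$. This group contains $(h,0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PrAlt}]
For each bracket $w$, let $h_w$ be the iterated group commutator of the $g_i$ with the same pattern, where $[g,h]=ghg^{-1}h^{-1}$. By Lemma \ref{LmOre}, each $h_w$ has the form $W'W^{-1}$ with $W,W'$ positive and of equal length. The same is true of $g_2g_1^{-1}$. Multiplying both words on the right by a power of $g_1$, we may assume that all these finitely many pairs have the same length $\ell$. If $h=W'W^{-1}$ acts on $H$ as the scalar $e(\theta)$, then $U_{W'}=U_WU_h=e(\theta)U_W$.

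If $H$ is toral, then $g_2g_1^{-1}$ acts as $e(\theta)$ with $\theta=\lambda(V_2-V_1)$. So (G) holds, and Lemma \ref{LmTheta} gives the bound on $\theta$.

Suppose now that $H$ is not toral. Then $[T_1,T_2]$ is not $\fk$-valued. Let $w$ be a longest bracket that is not $\fk$-valued. Every longer Lie monomial in $T_1,\dots,T_m$ is zero or a linear combination of longer brackets, so it is $\fk$-valued. In particular $w$ is commuting.

\smallskip
\emph{Case 1: $w$ is $\fa$-valued.} By the Baker--Campbell--Hausdorff formula, $\log h_w-w(\bV)$ is a linear combination of longer Lie monomials in the $V_i$, and so it lies in $\fk$. Thus $h_w$ acts on $H$ as $e(\theta)$ with $\theta=\lambda(w(\bV))$. Again (G) holds, and Lemma \ref{LmTheta} gives the bound on $\theta$.

\smallskip
\emph{Case 2: $w$ is not $\fa$-valued.} Starting from $w$, apply Lemma \ref{LmDescent} as long as the current map is not $\fa$-valued. The process stops, since commuting maps are nonzero and $\g$ is nilpotent. Its last step provides a commuting map $\Psi$ and a vector $X\in\cX$ such that $[X,\Psi]$ is $\fa$-valued but not $\fk$-valued. Put
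\[
\theta=\lambda([X,\Psi(\bV)]),\qquad
Y_l=-\frac{d}{dt}\Big|_{t=0}\Psi(V_1,\dots,V_l+tX,\dots,V_m).
\]
Lemma \ref{LmTheta} gives the bound on $\theta$. The vectors $Y_l$ belong to a finite set independent of $H$, so they are bounded. Now differentiate \eqref{Commuting} at $\bT=\bV$, moving $T_l$ in the direction $X$. Modulo $\fk$ we obtain
\[
[V_l,Y_l]=[X,\Psi(\bV)],\qquad[V_i,Y_l]=0\quad(i\neq l).
\]
By Lemma \ref{LmShift}(a), this gives (S).
\end{proof}

\section{Drift and the rate of mixing}\label{SecDrift}

The exponent obtained in Section \ref{SecMixing} is far from optimal. In this section we use a simpler shift, which is determined by the abelianization. It is effective as soon as the \emph{drift} $\bar v=\sum_ip_iv_i$ is Diophantine.

\subsection{A criterion on the torus}

\begin{lemma}\label{LmCoeff}
If $H$ is not toral, there are $Y\in\cX$ and $k\in\Z^d\setminus\{0\}$ such that every $g\in G$ shifts $Y$ by $k\cdot v(g)$. Moreover, for $r>0$ and smooth $A,B\in H$,
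\begin{equation}\label{Coeff}
|\langle U_gA,B\rangle|\leq C|k|^{-r}\big(|k|+|k\cdot v(g)|\big)^{-r}\|A\|_r\|B\|_r.
\end{equation}
\end{lemma}

\begin{proof}
Let $j$ be the largest index with $\g^{(j)}\not\subset\fk$. Then $j\geq1$ and $\g^{(j)}\subset\fa$. Choose $Y\in\cX\cap\g^{(j-1)}$ such that the functional $V\mapsto\lambda([V,Y])$ on $\g$ is nonzero. It vanishes on $\g^{(1)}$, since $[\g^{(1)},\g^{(j-1)}]\subset\g^{(j+1)}\subset\fk$. So it equals $k\cdot v(\exp V)$ for some $k\in\R^d$ with $0<|k|\leq C|\lambda|$. By Lemma \ref{LmShift}(a), each $g$ shifts $Y$ by $k\cdot v(g)$.

Take $g\in\Gamma$ and $t=1$ in \eqref{Shift}, apply both sides to a smooth $A\in H$ with $A(\Gamma)\neq0$, and evaluate at the base point. We get $e(k\cdot v(g))=1$. Hence $k\in\Z^d$.

By \eqref{SobLambda}, $\|A\|\leq C|k|^{-r}\|A\|_r$, and likewise for $B$. So $|\langle U_gA,B\rangle|/(\|A\|_r\|B\|_r)$ is at most $C|k|^{-2r}$ by the Cauchy--Schwarz inequality, and at most $C|k|^{-r}(1+|k\cdot v(g)|)^{-r}$ by Lemma \ref{LmShift}(b). The smaller of the two bounds gives \eqref{Coeff}.
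\end{proof}

On toral subspaces we have $\cL e_k=\zeta_ke_k$, where $\zeta_k=\sum_ip_ie(k\cdot v_i)$. The identity $1-|\zeta_k|^2=2\sum_{i,l}p_ip_l\sin^2(\pi k\cdot(v_i-v_l))$ shows that
\begin{equation}\label{Toral}
c\,\delta(k)^2\leq1-|\zeta_k|^2\leq C\delta(k)^2.
\end{equation}
Also, $\|e_k\|_r$ is comparable to $|k|^r$. Taking $A=B=e_k$, we find $c_0>0$ such that
\begin{equation}\label{Lower}
k\neq0\ \text{ and }\ N\delta(k)^2\leq c_0\quad\Longrightarrow\quad\rho_r(N)\geq c|k|^{-2r}.
\end{equation}

\begin{proposition}\label{PrDrift}
Let $\psi(t)=\gamma t^{-\tau}(\log3t)^{-\kappa}$, where $0<\gamma\leq1$, $\tau\geq1$ and $\kappa\geq0$. Suppose that
\begin{equation}\label{DriftDC}
\delta(k)\geq\psi(|k|)\quad\text{and}\quad|k\cdot\bar v|\geq|k|\psi(|k|)\qquad\text{for all }k\in\Z^d\setminus\{0\}.
\end{equation}
Then $\rho_r(N)\leq C\big((\log N)^{2\kappa}/N\big)^{r/\tau}$ for all $r>0$ and $N\geq2$.
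\end{proposition}

\begin{proof}
We claim that for each $H$ there is $k\in\Z^d\setminus\{0\}$ such that, for smooth $A,B\in H$,
\begin{equation}\label{OnH}
|\langle\cL^NA,B\rangle|\leq C|k|^{-2r}\big(1+N\psi(|k|)^2\big)^{-r}\|A\|_r\|B\|_r.
\end{equation}
For toral $H$ this follows from \eqref{Toral}. Otherwise take $k$ from Lemma \ref{LmCoeff} and abbreviate $\psi=\psi(|k|)$. The variable $k\cdot v(W_N)$ is a sum of $N$ independent terms of mean $k\cdot\bar v$, each bounded by $C|k|$. By Hoeffding's inequality,
\[
\Prob\big(|k\cdot v(W_N)|\leq\tfrac12N|k|\psi\big)\leq2\exp(-cN\psi^2).
\]
Averaging \eqref{Coeff} over $g=W_N$ gives
\[
|\langle\cL^NA,B\rangle|\leq C|k|^{-2r}\big((1+N\psi)^{-r}+\exp(-cN\psi^2)\big)\|A\|_r\|B\|_r.
\]
Since $\psi\leq1$, the claim follows.

If $|k|\geq N$, the coefficient in \eqref{OnH} is at most $CN^{-2r}$. If $|k|<N$, then since $\tau\geq1$ it is at most
\[
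C|k|^{-2r}\big(N\psi(|k|)^2\big)^{-r/\tau}\leq C\big((\log3N)^{2\kappa}/N\big)^{r/\tau}.\qedhere
\]
\end{proof}

\subsection{The optimal exponent}

\begin{proof}[Proof of Theorem \ref{ThRate}]
Let $\psi_0(t)=t^{-d}(\log3t)^{-1-\varepsilon/2}$, so that $\sum_{k\neq0}\psi_0(|k|)<\infty$. In a fixed ball of $\R^d$, each of the sets
\[
\{u:\|k\cdot u\|_\Tor<\psi_0(|k|)\},\qquad\{u:|k\cdot u|<|k|\psi_0(|k|)\}
\]
has measure $O(\psi_0(|k|))$. By the Borel--Cantelli lemma, almost every $u$ lies in only finitely many of them. Also, almost every $u$ has $k\cdot u\notin\Z$ for all $k\neq0$. Both $v_2-v_1$ and $\bar v$ are surjective linear functions of $\bV$. Hence for almost every $F$ condition \eqref{DriftDC} holds with $\psi=\gamma\psi_0$ for some $\gamma$. Proposition \ref{PrDrift} gives \eqref{Rate}, and we intersect these sets of full measure over a sequence $\varepsilon\to0$.

Now let $m=2$, so that $\delta(k)=\|k\cdot(v_2-v_1)\|_\Tor$. By Dirichlet's theorem, for each $N$ there is $k\neq0$ with $|k|\leq CN^{1/(2d)}$ and $N\delta(k)^2\leq c_0$. Then \eqref{Lower} gives $\rho_r(N)\geq cN^{-r/d}$.

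For the last assertion we use the divergence case of the Khintchine--Groshev theorem \cite{Sp79}. Since $\sum1/(n\log n)=\infty$, for almost every $v_2-v_1$ and every $\eta>0$ there are infinitely many $k$ with $\delta(k)\leq\eta|k|^{-d}/\log|k|$. For such $k$ put $N=\lfloor c_0\eta^{-2}|k|^{2d}\log^2|k|\rfloor$. When $|k|$ is large we have $\log N\leq3d\log|k|$, and \eqref{Lower} gives
\[
\rho_r(N)\geq c|k|^{-2r}\geq c'\big(\eta^{-2}(\log N)^2/N\big)^{r/d},
\]
with $c'$ independent of $\eta$. As $\eta$ is arbitrary, \eqref{Rate} fails for $\varepsilon=0$.
\end{proof}

\subsection{Varying the probabilities}

\begin{proof}[Proof of Theorem \ref{ThIff}]
The simplex of probability vectors has dimension $m-1$, so (b) implies (a). If (a) holds, then $\rho_r(N)\leq C/N$ for some $r$. For $N=\lceil C'|k|^{2r}\rceil$ with $C'$ large, the conclusion of \eqref{Lower} is false. Hence $N\delta(k)^2>c_0$, which is (c).

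Assume (c). For $\alpha>\tau$, let $Z_\alpha$ be the set of $\vec p$ such that $|k\cdot\bar v|<|k|^{-\alpha}$ for infinitely many $k$. The function
\[
(p_2,\dots,p_m)\mapsto k\cdot\bar v=k\cdot v_1+\sum_{i\geq2}p_i\,k\cdot(v_i-v_1)
\]
is affine, and its gradient has norm at least $\delta(k)\geq\gamma|k|^{-\tau}$. So each inequality $|k\cdot\bar v|<|k|^{-\alpha}$ confines $\vec p$ to a slab of width $O(b_k)$, where $b_k=|k|^{\tau-\alpha}$. Within the simplex, this slab is covered by $O(b_k^{-(m-2)})$ balls of radius $b_k$. Since $\sum_kb_k^\eta<\infty$ whenever $\eta>d/(\alpha-\tau)$, we get
\[
\dim Z_\alpha\leq m-2+d/(\alpha-\tau).
\]
Thus $\bigcap_\alpha Z_\alpha$ has dimension at most $m-2$. If $\vec p\notin Z_\alpha$, then $k\cdot\bar v\neq0$ for all $k\neq0$, since otherwise all multiples of $k$ would be solutions. So \eqref{DriftDC} holds for a suitable power function $\psi$, and Proposition \ref{PrDrift} gives rapid mixing. This proves (b).

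Finally, suppose that $G$ is not abelian. Choose $g$ with $v(g)$ Diophantine and let $g_i=g^{2i-3}$, so that (c) holds. Take a non-toral $H$, and $Y,k$ as in Lemma \ref{LmCoeff}. Then $g$ shifts $Y$ by $\omega=k\cdot v(g)\neq0$. Choose a smooth $A_0\in H$ and a smooth function $\phi$, supported in an interval shorter than $|\omega|$, such that $A=\phi(D_Y)A_0\neq0$. The function $A$ is smooth, because it is the integral of $U_{\exp tY}A_0$ against a Schwartz function of $t$, and $\Ad_{\exp tY}$ grows polynomially. For $n\neq0$ the functions $U_{g^n}A$ and $A$ have disjoint $D_Y$-spectra. Hence
\[
\langle\cL^NA,A\rangle=\Prob(W_N=\mathrm{id})\,\|A\|^2.
\]
If $\sum_i(2i-3)p_i=0$, this sequence is not summable, because centered walks on $\Z$ are recurrent. Such $\vec p$ form a set of dimension $m-2$.
\end{proof}

\section{A counterexample to uniform decay}\label{SecCounter}

In this section we prove Theorem \ref{ThCounter}. As in the example of \cite[\S5.3]{DDK}, the starting point is a functional which vanishes on all brackets of length $4$ in two variables. We use it to build an observable that detects the position of the walk in a discrete Heisenberg group.

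Choose four elements of $\log\Gamma$ that project to the standard basis of $\Z^4$, and identify their span $\ff_1$ with $\R^4$. They generate $\g$ freely as a step-$4$ algebra. So $\g=\ff_1\oplus\dots\oplus\ff_4$ with $\ff_j\subset(\R^4)^{\otimes j}$, and the subspaces $\ff_j$ are rational with respect to $\Gamma$. Let $E$ be the plane spanned by $v_1$ and $v_2$, and let $z=[v_1,v_2]\in\ff_2$.

Choose an integer matrix $J$ with $\det(v_1,v_2,Jv_1,Jv_2)\neq0$. Define $\eta\in\g^*$ to be zero on $\ff_1\oplus\ff_2\oplus\ff_3$, and on $\ff_4$ to be the restriction of
\[
y_1\otimes y_2\otimes y_3\otimes y_4\mapsto\det(y_1,y_2,y_3,Jy_4).
\]
Then $\eta$ vanishes on $\ff_4\cap E^{\otimes4}$. The coordinates of elements of $\log\Gamma$ in a rational basis have bounded denominators. Replacing $J$ by a multiple, we may therefore assume that $\eta(\log\Gamma)\subset\Z$.

For $y\in\ff_1$ and $u\in E$ put $\beta(y,u)=\det(y,v_1,v_2,Ju)$. By the choice of $J$, the map $y\mapsto\beta(y,\cdot)$ from $\ff_1$ to $E^*$ is onto. In Appendix \ref{AppLie} we check that
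\begin{equation}\label{Three}
\begin{gathered}
\eta([y,[u,z]])=-3\beta(y,u),\qquad\eta([[y,u],z])=-4\beta(y,u),\\
\eta([[y,z],u])=-\beta(y,u).
\end{gathered}
\end{equation}
By the second identity there is a rational $Y\in\ff_2$ with $\eta([z,Y])\neq0$. Then $\fp=\R Y\oplus\ff_3\oplus\ff_4$ is a rational abelian ideal.

Let $\h$ be the Lie algebra generated by $V_1,V_2$, and let $\h^{(2)}=[\h,[\h,\h]]\subset\fp$. Let $\Sigma$ be the group generated by $g_1,g_2$, and let $\Sigma_0=\Sigma\cap\exp\h^{(2)}$. This normal subgroup contains $[\Sigma,[\Sigma,\Sigma]]$, so $\Sigma/\Sigma_0$ is a quotient of the discrete Heisenberg group.

\begin{lemma}\label{LmXi}
There are $y\in\ff_1$ and $c_1>0$ such that $\xi=(\eta\circ\Ad_{\exp y})|_\fp$ vanishes on $\h^{(2)}$ and satisfies $|\xi\circ\Ad_h-\xi|\geq c_1$ for all $h\in\Sigma\setminus\Sigma_0$.
\end{lemma}

\begin{proof}
The space $\h^{(2)}$ is spanned by $R_i=[V_i,[V_1,V_2]]$, $i=1,2$, and by elements of $\ff_4\cap E^{\otimes4}$. On the latter $\xi=\eta=0$. By the first identity in \eqref{Three},
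\[
\xi(R_i)=\eta(R_i)-3\beta(y,v_i),
\]
and we can choose $y$ so that both of these numbers vanish.

Write $h\in\Sigma\setminus\Sigma_0$ as $g_1^{n_1}g_2^{n_2}[g_1,g_2]^{n_3}h_0$, with $h_0\in\Sigma_0$ and integers $n_i$ not all zero. Suppose first that $u=n_1v_1+n_2v_2\neq0$. The restriction of $\xi\circ\Ad_h-\xi$ to $\ff_3$ is $\eta([u,\cdot\,])$. By the third identity in \eqref{Three}, this is an injective linear function of $u\in E$. Its norm is therefore bounded below on the nonzero points of the lattice $\Z v_1+\Z v_2$. If $u=0$, then $n_3\neq0$ and $\xi(\Ad_hY-Y)=n_3\eta([z,Y])$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThCounter}]
Let $x_*=\exp(-y)\Gamma$. Since $\fp$ is a rational abelian ideal, the orbit $O=\exp(\fp)x_*$ is an embedded torus. If $Z\in\fp$ and $\exp Z$ fixes $x_*$, then $\Ad_{\exp y}Z\in\log\Gamma$, so $\xi(Z)\in\Z$. Hence $\chi(\exp(Z)x_*)=e(\xi(Z))$ is a well defined smooth function on $O$. Extend it to $A_0\in C^\infty(M)$. For continuous $B$, let $\nu(B)$ be the average of $B\bar\chi$ over $O$. Then
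\[
\nu(A_0)=1,\qquad|\nu(B)|\leq\|B\|_{C^0},\qquad\nu(U_{\exp Z}B)=e(\xi(Z))\nu(B)\quad(Z\in\fp).
\]
Note that $\xi\neq0$, because $\xi=\eta\neq0$ on $\ff_4$. Choose a Schwartz function $\phi$ on $\fp$ whose Fourier transform $\hat\phi(\xi')=\int\phi(Z)e(\xi'(Z))\,dZ$ equals $1$ at $\xi$ and vanishes when $|\xi'-\xi|\geq\min(c_1,|\xi|)$. Put
\[
A=\int_\fp\phi(Z)\,U_{\exp Z}A_0\,dZ.
\]
This function is smooth, since $\Ad_{\exp Z}$ grows polynomially. It has zero mean, since $\hat\phi(0)=0$. From $U_hU_{\exp Z}=U_{\exp(\Ad_{h^{-1}}Z)}U_h$ we get
\[
\nu(U_hA)=\hat\phi(\xi\circ\Ad_{h^{-1}})\,\nu(U_hA_0).
\]
By Lemma \ref{LmXi}, this equals $1$ for $h\in\Sigma_0$ and $0$ for $h\in\Sigma\setminus\Sigma_0$. So for any walk with generators in $\Sigma$, and any $h\in\Sigma$,
\[
\|\cL^NA\|_{C^0}\geq|\nu(U_{h^{-1}}\cL^NA)|=\Prob(W_N\in\Sigma_0h).
\]
Balls of radius $N$ in the discrete Heisenberg group have $O(N^4)$ elements. Thus $W_N$ takes its values in $O(N^4)$ cosets of $\Sigma_0$, and one of them has probability at least $cN^{-4}$. This proves the first assertion.

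Since $G$ has step $4$, we have $\|\Ad_{W_N}\|\leq CN^3$. So $\cL^NA$ has Lipschitz constant $O(N^3)$, and $|\cL^NA|\geq cN^{-4}$ on some ball of radius $cN^{-7}$. For a symmetric walk $\cL$ is self-adjoint, and therefore
\[
\langle\cL^{2N}A,A\rangle=\|\cL^NA\|^2\geq cN^{-8-7\dim M}.
\]
As $A$ is smooth, the walk is not rapid mixing.
\end{proof}

\appendix

\section{The Central Limit Theorem}\label{AppCLT}

We use the following result of Derriennic and Lin.

\begin{theorem}[\cite{DL03}]\label{ThDL}
Let $(x_n)$ be a Markov chain with transition operator $\cL$ and ergodic invariant probability measure $\mu$. Let $A\in L^2(\mu)$ be real, of zero mean, and such that $\|\sum_{n<N}\cL^nA\|=O(N^\alpha)$ for some $\alpha<1/2$. Then the limit
\[
\sigma^2=\lim_{N\to\infty}\frac1N\,\EXP_\mu\Big(\sum_{n<N}A(x_n)\Big)^2
\]
exists, and for $\mu$-almost every starting point $N^{-1/2}\sum_{n<N}A(x_n)$ converges in law to $\mathcal N(0,\sigma^2)$.
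\end{theorem}

\begin{proof}[Proof of Theorem \ref{ThCLT}]
The chain is ergodic by Theorem \ref{ThMain}. We show that for $r$ large and $A$ of zero mean,
\begin{equation}\label{Quarter}
\Big\|\sum_{n<N}\cL^nA\Big\|\leq CN^{1/4}\|A\|_r.
\end{equation}
By orthogonality we may assume that $A$ is a smooth vector in some $H$. In case (G), the left side is at most $C|\lambda|^{2\tau}\|A\|$ by \eqref{EstG}.

In case (S), put $f(a)=\sum_{n<N}\Prob(\bn(W_n)=a)$ for $a\in\Z^m$. Since $\langle U_WA,U_{W'}A\rangle=\langle U_{WW'^{-1}}A,A\rangle$, estimate \eqref{EstS} and Young's inequality give
\begin{align*}
\Big\|\sum_{n<N}\cL^nA\Big\|^2
&\leq C|\lambda|^{\tau(m+1)}\|A\|_{m+1}^2\sum_{a,b\in\Z^m}\frac{f(a)f(b)}{(1+|a-b|)^{m+1}}\\
&\leq C|\lambda|^{\tau(m+1)}\|A\|_{m+1}^2\sum_af(a)^2.
\end{align*}
Only the time $n=a_1+\dots+a_m$ contributes to $f(a)$. Moreover $\Prob(\bn(W_n)=a)\leq C(n+1)^{-1/2}$, because the first coordinate of $\bn(W_n)$ is a nondegenerate binomial variable. Hence
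\[
\sum_af(a)^2\leq C\sum_{n<N}(n+1)^{-1/2}\leq C\sqrt N.
\]
In both cases \eqref{SobLambda} absorbs the power of $|\lambda|$. This proves \eqref{Quarter}, so Theorem \ref{ThDL} applies.

It remains to show that $\sigma=0$ forces $A=0$. For $r$ large, Theorem \ref{ThMain} gives $\sum_nn|\langle\cL^nA,A\rangle|<\infty$, and so $\EXP_\mu(\sum_{n<N}A(x_n))^2=N\sigma^2+O(1)$. If $\sigma=0$, conditioning on $x_0$ shows that the sums $\sum_{n<N}\cL^nA$ are bounded in $L^2$. Let $B$ be a weak limit point of these sums. Since $\cL^NA\to0$ weakly, $A=B-\cL B$. Thus
\[
\sum_{n<N}A(x_n)=B(x_0)-B(x_N)+\sum_{n=1}^N\big(B(x_n)-\cL B(x_{n-1})\big).
\]
The last sum consists of stationary martingale differences and is bounded in $L^2$, so these differences vanish. Hence $U_{g_1}B=\cL B=U_{g_2}B$, and $B$ is invariant under $g_2g_1^{-1}$. Since $F\in E_m$, the rotation of $\Tor^d$ by $v_2-v_1$ is ergodic. Therefore $g_2g_1^{-1}$ is ergodic on $M$ \cite{AGH,Pa70}. So $B$ is constant and $A=0$.
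\end{proof}

\section{A bracket computation}\label{AppLie}

We verify \eqref{Three}. Regard $\eta$ as the functional on all of $(\R^4)^{\otimes4}$ given by the determinant formula, and write tensor products by juxtaposition, so that $z=v_1v_2-v_2v_1$. Abbreviate $\beta=\beta(y,u)$. Checking the cases $u=v_1$ and $u=v_2$, we find
\[
\eta(yuz)=\det(y,u,v_1,Jv_2)-\det(y,u,v_2,Jv_1)=-\beta.
\]
Since $\eta$ is alternating in the first three factors and $\dim E=2$, we also have
\[
\eta(uyz)=\beta,\qquad\eta(yzu)=\eta(zyu)=2\beta,\qquad\eta(uzy)=\eta(zuy)=0.
\]
Consequently,
\begin{align*}
\eta([y,[u,z]])&=\eta(yuz-yzu-uzy+zuy)=-3\beta,\\
\eta([[y,u],z])&=\eta(yuz-uyz-zyu+zuy)=-4\beta,\\
\eta([[y,z],u])&=\eta(yzu-zyu-uyz+uzy)=-\beta.
\end{align*}

\end{document}
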